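\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ex}{ex}
\newcommand{\ov}{\overline}

\title{A short proof that trees with at least $5\ell+2\sqrt{6\ell}+4$ vertices\\ are $\ell$-reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka, Nahvi, West and Zirlin proved, by a long case analysis, that every tree with $n\ge 6\ell+11$ vertices is determined by the multiset of its induced subgraphs on $n-\ell$ vertices. We give a short, self-contained proof. It also lowers the threshold to $n\ge 5\ell+2\sqrt{6\ell}+4$.
\end{abstract}

\section{Introduction}

Throughout, $\ell\ge1$ and $m=n-\ell$. The \emph{cards} of an $n$-vertex graph are its unlabelled induced subgraphs with $m$ vertices, and its \emph{deck} is the multiset of its cards. The graph is \emph{$\ell$-reconstructible} if every graph with the same deck is isomorphic to it.

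\paragraph{Previous results.}
Kelly~\cite{Kelly} proved that trees with at least $3$ vertices are $1$-reconstructible, and Giles~\cite{Giles} proved that trees with at least $6$ vertices are $2$-reconstructible. N\'ydl~\cite{Nydl} showed that $2\ell$ vertices do not suffice, and conjectured that non-isomorphic trees have different decks when $n\ge2\ell+1$. This holds for large caterpillars~\cite{KQRW} (see also~\cite{Hunter}), but fails for trees when $(n,\ell)=(13,6)$~\cite{GJST}.

Groenland, Johnston, Scott and Tan~\cite{GJST} proved that trees with at least $9\ell+O(\sqrt\ell)$ vertices are $\ell$-reconstructible. Kostochka, Nahvi, West and Zirlin~\cite{KNWZ} improved this to $6\ell+11$. To our knowledge this is the best previous general bound, and theirs is its only proof.

\paragraph{What is new.}
We give a short proof of the theorem of~\cite{KNWZ}, in a stronger form.

\begin{theorem}\label{main}
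If $n\ge 5\ell+2\sqrt{6\ell}+4$, then every $n$-vertex tree is $\ell$-reconstructible. In particular, this holds whenever $n\ge 6\ell+10$.
\end{theorem}

The second sentence follows from $2\sqrt{6\ell}\le\ell+6$. No result from the reconstruction literature is assumed.

Instead of building a tree from its deck, we compare two trees with the same deck by counting their \emph{limbs}, the rooted trees cut off by single edges. If a longest path misses at most $3\ell$ vertices, the deck counts the limbs on either side of the centre, and these determine the tree (Section~\ref{sec:long}). Otherwise the deck gives a weighted count of limbs. The main new observation is that the weights need not be computed. For a suitable tallest branch at which the two trees differ, every discrepancy in the weighted count has the same sign (Section~\ref{sec:short}). These two arguments replace Sections 3--5 and Section 6 of~\cite{KNWZ}, respectively.

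\paragraph{Borrowed ideas.}
Lemma~\ref{count} is a variant of the extension-counting lemma of~\cite{GJST}, in the tradition of Greenwell and Hemminger~\cite{GH}. The idea that copies of a limb have small neighbourhoods once the diameter exceeds $2\ell+O(\sqrt n)$ also comes from~\cite{GJST}. Both \cite{GJST} and~\cite{KNWZ} use long paths to fix the position of a card. Our dividing line at $3\ell$ is that of~\cite{KNWZ}, and our thin limbs are related to their long-legged cards.

\section{Limbs}

We identify a subtree with its vertex set. We write $|H|$ for the number of vertices of $H$, and $N[H]$ for the set of vertices in $H$ or adjacent to $H$. Let $r(T)$ be the number of vertices on a longest path of a tree $T$.

Deleting an edge of a tree leaves two \emph{complementary limbs} $X$ and $\ov X$, each rooted at its end of that edge. Isomorphisms between limbs must preserve the root. The \emph{branches} at a vertex $z$ are the components of $T-z$; they are limbs. A \emph{root path} of a rooted tree $X$ is a path starting at the root. The \emph{height} $\hgt X$ is the number of vertices on a longest root path, and the \emph{excess} is
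\[
\ex X=|X|-\hgt X .
\]
Adding a leaf to a rooted tree decreases neither its height nor its excess. A limb is \emph{thin} if its excess is at most $\ell$.

Let $X,Y$ be limbs of a tree $T$, and let $r=r(T)$. We use three elementary facts.
\begin{itemize}
\item[(L1)] If $X\subsetneq Y$, then $X$ consists of a non-root vertex of $Y$ and all its descendants. Hence $\hgt X<\hgt Y$. Also $\ex X\le\ex Y$, since a root path of $Y$ contains at most $\hgt X$ vertices of $X$.
\item[(L2)] One of $X,\ov X$ is contained in one of $Y,\ov Y$.
\item[(L3)] We have $\hgt X+\hgt\ov X\le r$. If $\hgt X\le r/2$, then $\hgt\ov X\ge r/2$, since otherwise every path would have fewer than $r$ vertices.
\end{itemize}
If $r$ is odd, all longest paths have the same middle vertex, the \emph{centre}. The branches at the centre have height at most $(r-1)/2$, with equality for at least two of them. If $r$ is even, all longest paths have the same middle edge. Its two limbs, the \emph{halves}, have height $r/2$.

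\section{Counting from the deck}

For $s\le m$, each set of $s$ vertices lies in exactly $\binom{n-s}{m-s}$ cards. So two graphs with the same deck have the same multiset of induced subgraphs with at most $m$ vertices. This is \emph{Kelly's lemma}~\cite{Kelly}.

An \emph{embedding} of a tree $F$ in a graph is an isomorphism $\varphi$ from $F$ onto an induced subgraph. Given a set $U$ of vertices of $F$, the \emph{reach} of $\varphi$ is $\varphi(F)\cup N[\varphi(U)]$. We call $\varphi$ \emph{closed} if its reach is just $\varphi(F)$.

\begin{lemma}\label{count}
Let a graph $G$ have the same deck as a tree $T$. Let $F$ be a subtree of $T$, and let $U\subseteq F$. If the reach of every embedding of $F$ in $T$ has fewer than $m$ vertices, then $F$ has equally many closed embeddings in $T$ and in $G$.
\end{lemma}

\begin{proof}
In either graph, consider the pairs $(\varphi,Z)$ in which $\varphi$ is an embedding of $F$ and $Z$ is a subset of its reach containing $\varphi(F)$. By inclusion--exclusion, the number of closed embeddings is
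\[
\sum_{(\varphi,Z)}(-1)^{|Z|-|F|}.
\]
The number of pairs with a given $Z$ depends only on the subgraph induced by $Z$. By Kelly's lemma, $T$ and $G$ therefore have equally many pairs with $|Z|=s$, for each $s\le m$. By hypothesis, $|F|<m$ and $T$ has no pair with $|Z|\ge m$. So $G$ has none with $|Z|=m$. It then has none with $|Z|>m$, since such a $Z$ could be shrunk to size $m$. Thus the two sums agree.
\end{proof}

For a limb $X$ and $k\ge1$, let $w_k(X)$ be the number of vertices outside $X$ at distance $k$ from the root of $X$. For a rooted tree $A$, let $W_k(A,T)$ be the sum of $w_k(X)$ over all limbs $X\cong A$ of $T$. Thus $W_1(A,T)$ is simply the number of such limbs.

\begin{corollary}\label{limbs}
Let $T,T'$ be trees with the same deck, and let $A$ be a limb of $T$ with $w_k(A)>0$. Then $W_k(A,T)=W_k(A,T')$ provided that either
\begin{itemize}
\item[\rm(a)] $k=1$, and $|N[H]|<m$ for every subtree $H$ of $T$ isomorphic to $A$ as an unrooted tree; or
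\item[\rm(b)] $T$ has no thin limb of height at least $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $F$ consist of $A$, a $k$-vertex root path $P$ of $\ov A$, and the edge $e$ joining them. Let $U=A$. A closed embedding of $F$ in a tree amounts to an isomorphism from $A$ onto a limb, together with a vertex outside that limb at distance $k$ from its root. So the number of closed embeddings is $|\mathrm{Aut}(A)|$ times $W_k$, and it suffices to check the hypothesis of Lemma~\ref{count}.

In (a), the reach of $\varphi$ is $N[\varphi(A)]$. In (b), let $Y$ be the limb cut off by $\varphi(e)$ that contains $\varphi(P)$. Then $\hgt Y\ge k$, so $Y$ is not thin and $|Y|>k+\ell$. The reach contains only $k$ vertices of $Y$, so it misses more than $\ell$ vertices of $T$.
\end{proof}

The next observation will let us bound neighbourhoods.

\begin{lemma}\label{meet}
Let $H$ and $S$ be subtrees of an $n$-vertex tree $T$. If $|N[H]|\ge m$ and $S$ has at most $k$ leaves, where $k\ge2$, then $|S\cap H|\ge|S|-k-\ell$.
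\end{lemma}

\begin{proof}
Each component of $T-H$ contains exactly one vertex of $N[H]$. Either $S$ lies inside one component, or every component that it meets contains a leaf of $S$. So $S$ has at most $k$ vertices in $N[H]\setminus H$. It has at most $\ell$ vertices outside $N[H]$.
\end{proof}

We can now recognize trees. A sharp version of the next lemma is proved in~\cite{KNWZa}; see also~\cite{GJST}.

\begin{lemma}\label{recog}
If $n\ge3\ell+2$, then every graph $G$ with the same deck as an $n$-vertex tree $T$ is a tree.
\end{lemma}

\begin{proof}
Suppose not. By Kelly's lemma $G$ has $n-1$ edges, so it is disconnected and has a cycle. All cards are forests, so the cycle has more than $m$ vertices. Hence $G$ has an $m$-vertex path and a component $K$ with $|K|<\ell$. By Kelly's lemma, $T$ has an $m$-vertex path $S$ and a subtree $F\cong K$.

By Lemma~\ref{meet}, a subtree $H$ of $T$ with $|N[H]|\ge m$ has at least $m-2-\ell\ge\ell$ vertices, so it is not a copy of $F$. Thus Lemma~\ref{count} applies with $U=F$. Here the closed embeddings are the isomorphisms from $F$ onto components. There is one in $G$ and none in $T$, a contradiction.
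\end{proof}

\section{Trees with a long path}\label{sec:long}

\begin{proposition}\label{long}
Let $T,T'$ be $n$-vertex trees with the same deck, where $n\ge5\ell+2\sqrt{6\ell}+4$. If $n-3\ell\le r(T)\le r(T')$, then $T\cong T'$.
\end{proposition}

\begin{proof}
Put $r=r(T)$, $q=\lceil r/2\rceil$ and $d=q-\ell-2$. The hypotheses give $d\ge\sqrt{6\ell}$. Call a limb of $T$ or $T'$ \emph{low} if it is isomorphic to a limb of $T$ of height at most $r/2$.

\medskip\noindent
\textbf{Step 1.} \emph{The trees $T$ and $T'$ have the same multiset of low limbs.}

Let $A$ be a low limb of $T$, so that $\hgt\ov A\ge q$ by (L3). By Corollary~\ref{limbs}(a), it suffices to show that no copy $H$ of $A$ in $T$ has $|N[H]|\ge m$. Suppose that one does.

For $k\ge2$, let $S_k$ be a largest subtree of $T$ with at most $k$ leaves. Then $S_k\cap H$ is empty or is a tree with at most $k$ leaves. Take its copy in $A$, and add a path that runs from this copy to the root of $A$ and on through $q$ vertices of $\ov A$. (If the copy is empty, take just those $q$ vertices.) The resulting tree has at most $k+1$ leaves. By Lemma~\ref{meet},
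\[
|S_{k+1}|\ \ge\ |S_k\cap H|+q\ \ge\ |S_k|+q-\ell-k .
\]
Sum over $k=2,\dots,d+1$. Since $|S_2|=r$, we obtain
\[
n-r\ \ge\ d+(d-1)+\dots+1\ >\ d^2/2\ \ge\ 3\ell,
\]
a contradiction.

\medskip\noindent
\textbf{Step 2.} \emph{The low limbs determine the tree.}

Two low limbs $X,Y$ of the same tree are nested or disjoint. Indeed, by (L2) the only other possibility is $\ov X\subsetneq Y$. This contradicts (L1), since (L3) and $r\le r(T')$ give $\hgt\ov X\ge r/2\ge\hgt Y$.

So each low limb lies in exactly one maximal low limb. By (L1), the number of non-maximal low limbs isomorphic to $A$ is therefore determined by the multiset of maximal low limbs with more than $|A|$ vertices. By Step~1 and downward induction on $|A|$, the two trees have the same multiset of maximal low limbs.

If $r$ is even, the maximal low limbs of $T$ are its halves. So $T'$ is partitioned into two limbs isomorphic to these halves, and $T'\cong T$. If $r$ is odd, the maximal low limbs of $T$ are the branches at its centre. So $T'$ has disjoint limbs isomorphic to these branches, covering all but one vertex $c'$. Two disjoint limbs joined by an edge would cover all of $T'$. Hence each of these limbs is attached to $c'$, and again $T'\cong T$.
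\end{proof}

\section{Trees without a long path}\label{sec:short}

\begin{proposition}\label{short}
Let $T,T'$ be $n$-vertex trees with the same deck. If $r(T)<n-3\ell$, then $T\cong T'$.
\end{proposition}

\begin{proof}
Put $r=r(T)$. Since $r<m$, Kelly's lemma gives $r(T')=r$. Let $h$ be the maximum of $\lfloor r/2\rfloor$ and the heights of all thin limbs of $T$ and $T'$. We first choose a vertex in each tree, and then compare the branches at these two vertices.

\medskip\noindent
\textbf{Step 1.} \emph{There are vertices $z\in T$ and $z'\in T'$, all of whose branches have height at most $h$, such that either}
\begin{itemize}
\item[(i)] \emph{each of $z,z'$ has at least two branches of height $h$; or}
\item[(ii)] \emph{$z$ and $z'$ have isomorphic branches $R$ and $R'$ of height $h$.}
\end{itemize}

If $h<r/2$, then $r$ is odd and the two centres satisfy (i). So assume $h\ge r/2$. By (L3), the complement of a limb of height $h$ has height at most $h$. It therefore suffices to find isomorphic limbs $R$ of $T$ and $R'$ of $T'$ of height $h$, and to let $z,z'$ be the roots of their complements.

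\smallskip
\emph{Case 1: neither tree has a thin limb of height $h$.}
Then $h=r/2$. Let $R$ be a largest of the four halves of $T$ and $T'$, say in $T$. As $\ov R$ is not thin, $R$ and a longest root path of $\ov R$ form a subtree with fewer than $m$ vertices. This subtree has a copy in $T'$. The edge leaving $R$ is the middle edge of an $r$-vertex path in the subtree, so its copy separates the halves of $T'$. Thus some half $R'$ of $T'$ contains a copy of $R$ with the same root. By the choice of $R$, we have $R'\cong R$.

\smallskip
\emph{Case 2: one of the trees, say $T$, has a thin limb $R$ of height $h$.}
Then $|\ov R|\ge m-h>0$. So some card consists of an $h$-vertex path joined at one end to a tree with $m-h$ vertices. In a copy of this card in $T'$, the joining edge cuts off a limb $R'$ with $\hgt R'\ge h$ and $|R'|\le n-(m-h)=h+\ell$. Hence $R'$ is thin, and its height is exactly $h$ by the definition of $h$.

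The situation is now symmetric. Write $L=\ov R$ and $L'=\ov{R'}$. We may assume that
\begin{equation}\label{tie}
\hgt L\ge\hgt L',\quad\text{and that $|R|\ge|R'|$ if $\hgt L=\hgt L'$.}
\end{equation}
By (L3), $\ex L+\ex R\ge n-r>3\ell$, so $\ex L>2\ell$. Delete $\ell$ vertices from $L$, one leaf at a time, sparing a longest root path. The remaining rooted tree $L_0$ has $\hgt L_0=\hgt L$ and $\ex L_0>\ell$.

The card $L_0\cup R$ has a copy in $T'$. So $T'$ has a limb $X$ such that $X$ and $\ov X$ contain copies of $L_0$ and $R$ respectively, with the same roots. In particular,
\[
\ex X>\ell\ge\ex R',\qquad \hgt X\ge\hgt L\ge\hgt L',\qquad \hgt\ov X\ge h=\hgt R'\ge\hgt L'.
\]
By (L2), one of $X,\ov X$ is contained in one of $L',R'$. By (L1), the first of these inequalities rules out $X\subseteq R'$, and the others show that each of the remaining three containments can only be an equality. Since $X\ne R'$, we conclude that $X=L'$ and $\ov X=R'$. Then $\hgt L'=\hgt L$, so $|R|\ge|R'|$ by~\eqref{tie}. As $R'$ contains a copy of $R$ with the same root, $R'\cong R$.

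\medskip\noindent
\textbf{Step 2.} \emph{The vertices $z$ and $z'$ have the same multiset of branches, and so $T\cong T'$.}

Pair off branches at $z$ with isomorphic branches at $z'$ for as long as possible, starting with $R$ and $R'$ if (ii) holds. Fix an isomorphism for each pair. Suppose that some branch is left unpaired, and let $j$ be the greatest height of an unpaired branch in either tree.

Let $n_i$ and $n_i'$ be the numbers of vertices at distance $i$ from $z$ and from $z'$. For $i>j$ all these vertices lie in paired branches, so $n_i=n'_i$. By symmetry we may assume that $n_j\ge n'_j$. Thus
\begin{equation}\label{levels}
n_i\ge n'_i\qquad\text{for all } i\ge j .
\end{equation}
There is an unpaired branch $A$ of height $j$ at $z$, since otherwise there would be one at $z'$ and we would have $n'_j>n_j$.

Write $w=w_{h+1}$. By (i) or (ii), some branch at $z$ other than $A$ has height $h$, so $w(A)>0$. No limb of height greater than $h$ is thin, so Corollary~\ref{limbs}(b) gives
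\begin{equation}\label{equal}
W_{h+1}(A,T)=W_{h+1}(A,T').
\end{equation}
We show that the left side is in fact larger.

Let $X'\cong A$ be a limb of $T'$ with $w(X')>0$. Every vertex of $T'$ is within distance $h$ of $z'$, while some vertex is at distance $h+1$ from $X'$. So $z'\notin X'$, and $X'$ lies in a branch $B'$ at $z'$. If $B'$ were unpaired, then $\hgt B'\le j=\hgt X'$, so $B'=X'$ by (L1), and we could have paired $B'$ with $A$. Hence $B'$ is paired with a branch $B$ at $z$. Let $X\subseteq B$ be the limb corresponding to $X'$.

Let $a$ be the distance from $z'$ to the root of $X'$, which is also the distance from $z$ to the root of $X$. Put $i=h+1-a$. Since $a+j-1\le\hgt B'\le h$, we have $i\ge j$. The branches $B$ and $B'$ contribute equally to $w(X)$ and $w(X')$. Outside these branches, the vertices counted are exactly those at distance $i$ from $z$ and from $z'$, respectively. As $B$ and $B'$ also contribute equally to $n_i$ and $n'_i$, it follows from~\eqref{levels} that
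\[
w(X)-w(X')=n_i-n'_i\ge0 .
\]
The map $X'\mapsto X$ is injective, and its image does not include the unpaired branch $A$. Therefore $W_{h+1}(A,T)\ge W_{h+1}(A,T')+w(A)$, contradicting~\eqref{equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be an $n$-vertex tree, and let $T'$ be a graph with the same deck. By Lemma~\ref{recog}, $T'$ is a tree, so by symmetry we may assume that $r(T)\le r(T')$. Apply Proposition~\ref{long} if $r(T)\ge n-3\ell$, and Proposition~\ref{short} otherwise.
\end{proof}

\end{document}
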